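\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,stmaryrd,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nh}{\mathbb{N}_h}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Sbar}{\overline{\mathbf{S}}}
\newcommand{\Stop}{\mathbf{S}^{\mathrm{top}}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\X}{\mathscr{X}}
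\newcommand{\CC}{\mathscr{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\csubset}{\subset\!\subset}
\newcommand{\ch}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1} (#2).\ }

\title{A short proof of $\Gamma$-convergence for\\
Ginzburg-Landau type functionals with $\NN$-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canevari and Orlandi proved that Ginzburg-Landau type functionals whose potential
vanishes on a closed, $(k-2)$-connected manifold~$\NN$ converge, after rescaling, to
the mass of flat chains with coefficients in~$\pi_{k-1}(\NN)$. We give a simpler proof
of their $\Gamma$-convergence theorem, in every dimension and codimension and for
arbitrary Dirichlet data in the trace space. Recovery sequences are obtained from one
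explicit retraction onto a dual skeleton. Compactness and the lower bound both follow
from one elementary estimate on $k$-dimensional slices.
\end{abstract}

\section{Introduction}

Fix integers $n\geq0$, $k\geq2$, $m\geq2$, put $d:=n+k$, and consider a bounded
domain $\Omega\subseteq\R^d$ with smooth boundary. We are concerned with the limit, as
$\eps\to0$, of the functionals
\begin{equation}\label{energy}
 E_\eps(u):=\int_\Omega\Big(\frac1k|\nabla u|^k+\frac1{\eps^k}f(u)\Big),
 \qquad u\in W^{1,k}(\Omega,\R^m),
\end{equation}
where the potential~$f$ vanishes on a closed manifold~$\NN$. For $k=2$, the circle
corresponds to the Ginzburg-Landau model~\cite{BBH} and the real projective plane to
the Landau-de Gennes model of nematic liquid crystals.

The topology of the boundary datum may force an energy of order $|\log\eps|$, which
concentrates on a set of dimension~$n$. When $\NN$ is a sphere, this was described in
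terms of $\Gamma$-convergence by Jerrard and Soner~\cite{JS} and by Alberti, Baldo and
Orlandi~\cite{ABO}. Canevari and Orlandi~\cite{CO2} treated general targets. They replaced
the Jacobian by the topological singular set of~\cite{CO1} which, as in the work of Pakzad
and Rivi\`ere~\cite{PR}, is a flat chain with coefficients in $\pi_{k-1}(\NN)$.
Their scheme of proof has since been adapted to the $p$-Dirichlet energy in~\cite{CLOO};
see also~\cite{CFP} for sphere-valued maps, and~\cite{CFW1,CFW2} for recent work on
minimisers of Ginzburg-Landau type functionals. Our purpose is to give a simpler proof of
the main theorem of~\cite{CO2}, under the assumptions of that paper:
\begin{enumerate}[label=(H$_\arabic*$),ref=H$_\arabic*$]
 \item\label{H1} $f\colon\R^m\to[0,+\infty)$ is of class~$C^1$;
 \item\label{H2} $\NN:=f^{-1}(0)$ is a non-empty, smooth, closed, $(k-2)$-connected
 manifold, and $\G:=\pi_{k-1}(\NN)$ is non-trivial and Abelian;
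 \item\label{H3} $f\geq c_0\dist^2(\cdot,\NN)$ on~$\R^m$, for some $c_0>0$;
 \item\label{H4} the boundary datum~$v$ belongs to $W^{1-1/k,k}(\partial\Omega,\NN)$.
\end{enumerate}

The $\Gamma$-convergence statement, Theorem~\ref{th:main}, needs some notation and is
given in Section~\ref{sect:setting}. It has the following consequence. Let $u_{\eps,\min}$
minimise $E_\eps$ among the maps with trace~$v$, and let $\mu_{\eps,\min}$ be its energy
density divided by $|\log\eps|$, regarded as a measure on~$\R^d$. The mass~$\M$ is
computed with the norm~\eqref{norm} on~$\G$.

\begin{mainthm}[{\cite[Theorem~A]{CO2}}]\label{th:min}
Assume \eqref{H1}--\eqref{H4}. The measures $\mu_{\eps,\min}$ stay bounded as
$\eps\to0$. For each of their weak$^*$ limit points~$\mu_{\min}$ there is an $n$-chain
$S_{\min}$ of finite mass, supported in~$\overline\Omega$, such that
$\mu_{\min}(E)=\M(S_{\min}\mres E)$ for all Borel sets~$E$, and
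$\M(S_{\min})\leq\M(S_{\min}+\partial R)$ for all $(n+1)$-chains~$R$ supported
in~$\overline\Omega$.
\end{mainthm}

The main simplification concerns the upper bound. In~\cite{CO2}, dipoles are inserted in a
singular background one simplex at a time, each by an induction on the dimension of the
faces. An approximation of chains is needed to split the multiplicities, and a surgery
lemma from~\cite{ABO} to make the map nearly optimal around each face. We compose a fixed
extension of~$v$ with the retraction~\eqref{p} onto the dual $(k-1)$-skeleton of a
triangulation. This has two effects. All the singularities can be moved at once, by
changing a Lipschitz map on that skeleton. Moreover, the resulting map is exactly
homogeneous around the $n$-faces, so an optimal configuration of point vortices can be
substituted in each normal disk.

For compactness and the lower bound, \cite{CO2} selects a grid adapted to the energy,
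proves a uniform estimate on its $(k-1)$-skeleton, and applies on each $k$-cell a sharp
lower bound with a boundary term. We use instead a single estimate on whole $k$-planes,
Proposition~\ref{prop:slice}. It is linear in the energy, so it can be integrated over the
slices. Since a loss of order $\log|\log\eps|$ per vortex is harmless, it follows from
Poincar\'e's inequality and the most basic form of the ball construction. In particular,
we neither need nor recover the lower bound with bounded remainder
of~\cite[Proposition~B]{CO2}.

No result of~\cite{CO2} or~\cite{ABO} is used. We rely on the general theory of flat
chains and on the construction of the singular set of a smooth map, both recalled in
Section~\ref{sect:setting}. Many of the ideas, however, are borrowed. Growing and merging
balls is due to Jerrard~\cite{Jerrard} and Sandier~\cite{Sandier}. Integrating a Jacobian
estimate over slices is the method of~\cite{JS}, and compactness by deformation onto a grid
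is that of~\cite{ABO}. Goldman and Merlet~\cite{GM} use the deformation theorem to control
the mass of a chain by that of its slices, in the spirit of our Lemma~\ref{lemma:def}. The
extension of~$v$ in Section~\ref{sect:extension} is the one of~\cite{CO2}, which rests
on~\cite{HKL,Riviere}. The reduction to polyhedral chains and the tapered neighbourhoods of
faces come from~\cite{ABO,CO2}. Retractions onto skeleta are a standard tool for Sobolev
maps~\cite{Bethuel,HangLin}, and the way we move the singularities is the difference
cochain of obstruction theory~\cite[\S33]{Steenrod}, of which the dipole of~\cite{BCL} is
an instance.

Section~\ref{sect:setting} contains the notation and the statement of
Theorem~\ref{th:main}. The upper bound is proved in Section~\ref{sect:limsup}, compactness
and the lower bound in Section~\ref{sect:liminf}, and Theorem~\ref{th:min} in
Section~\ref{sect:min}. Two appendices contain the proofs of the auxiliary facts about the
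singular set and about flat chains.

\section{Setting and statement of the \texorpdfstring{$\Gamma$}{Gamma}-convergence theorem}
\label{sect:setting}

Throughout, $\eps$ is small and $\lambda:=|\log\eps|$. The notation $a\lesssim b$ means
$a\leq Cb$, with $C$ depending only on the fixed data of the problem. We write
$E_\eps(u,U)$ for the integral in~\eqref{energy} taken over~$U$, and $\Gamma_t$ for the open
$t$-neighbourhood of~$\partial\Omega$ in~$\R^d$. After a translation of~$\R^m$ we assume
that $0\in\NN$. The space $W^{1,k}_v(\Omega,\R^m)$ consists of the maps with trace~$v$,
and $W^{1,k}_{\mathrm c}(\R^d,\R^m)$ of those with compact support.

\subsection{The norm on the coefficient group}

By~\eqref{H2}, free homotopy classes of maps $\Sph^{k-1}\to\NN$ are identified with
elements of~$\G$. For $\sigma\in\G$, let
\begin{equation}\label{norm}
 E_{\min}(\sigma):=\inf_{\phi\in\sigma}\frac1k\int_{\Sph^{k-1}}|\nabla_{\!\top}\phi|^k,
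 \qquad
 |\sigma|_*:=\inf\Big\{\sum_{i=1}^qE_{\min}(\sigma_i)\colon q\geq1,\
 \sum_{i=1}^q\sigma_i=\sigma\Big\}.
\end{equation}
The first infimum may be taken over smooth maps or over $W^{1,k}(\Sph^{k-1},\NN)$,
because $W^{1,k}(\Sph^{k-1})$ embeds compactly in the continuous functions. For the same
reason, maps of small energy are null-homotopic, and each sublevel set of~$E_{\min}$ is
finite. A reflection gives $E_{\min}(-\sigma)=E_{\min}(\sigma)$. It follows that
$|\cdot|_*$ is symmetric and subadditive, that $|\cdot|_*\leq E_{\min}$, and that
\begin{equation}\label{discrete}
 \inf_{\sigma\neq0}|\sigma|_*>0,\qquad\text{bounded subsets of $(\G,|\cdot|_*)$ are finite.}
\end{equation}

\subsection{Flat chains}

All chains have coefficients in $(\G,|\cdot|_*)$; we refer to~\cite{Fleming,WhiteRect}.
The flat norm $\F(A)$ of a polyhedral chain is the infimum of $\M(Q)+\M(R)$ over the
polyhedral decompositions $A=Q+\partial R$. The group $\F_n(\R^d;\G)$ of flat $n$-chains is
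the completion, and the mass~$\M$ is extended to it by relaxation. If $\M(A)<+\infty$, then
$\|A\|(E):=\M(A\mres E)$ is a Radon measure, and $A\mapsto\|A\|(U)$ is lower semicontinuous
for every open set~$U$. A cycle is a chain with zero boundary; all $0$-chains are cycles.
The sum of the coefficients of a $0$-chain~$Q$ is denoted~$\chi(Q)$, and
$|\chi(Q)|_*\leq\F(Q)$. Besides push-forwards and the homotopy formula, we use the
following facts. The first and the last depend on~\eqref{discrete}.
\begin{enumerate}[label=(F$_\arabic*$),ref=F$_\arabic*$]
 \item\label{F:comp} A sequence of cycles with bounded masses, supported in a fixed ball,
 has an $\F$-convergent subsequence \cite[Section~7]{Fleming}.
 \item\label{F:restr} If $\M(A)<+\infty$ and $\varphi$ is a $1$-Lipschitz function, then
 $\int_0^t\F(A\mres\{\varphi<s\})\dd s\leq(1+t)\,\F(A)$ for all $t>0$
 (\cite{Fleming}; see also \cite[Section~2]{CO1}).
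 \item\label{F:slice} Let $L$ be an oriented $n$-dimensional subspace of~$\R^d$. An
 $n$-chain~$A$ has a slice~$A^z$ for a.e.\ $z\in L$. This is a $0$-chain in $z+L^\perp$,
 additive in~$A$, and $\int_L\F(A^z)\dd z\lesssim\F(A)$ \cite[Section~3]{WhiteRect}.
 (If $n=0$, the only slice is $A$ itself.)
 \item\label{F:rect} An $n$-chain~$A$ of finite mass is rectifiable
 \cite[Sections~6 and~7]{WhiteRect}. Thus it is given by an oriented, countably
 $n$-rectifiable set~$\Sigma$ and a multiplicity $\vartheta\colon\Sigma\to\G$. One has
 $\|A\|=|\vartheta|_*\HH^n\mres\Sigma$ and, for a.e.~$z$,
 $A^z=\sum_{x\in\Sigma\cap(z+L^\perp)}\pm\vartheta(x)\ch{x}$, with signs determined by the
 orientations.
\end{enumerate}

For $0<h\leq1$, define $\F_h$ on $0$-chains like~$\F$, but with $\M(Q)+h^{-1}\M(R)$ in
place of $\M(Q)+\M(R)$. Then $\F_h\leq\M$ and $\F_h\leq h^{-1}\F$. For an $n$-chain~$A$, let
\[
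 \Nh(A):=\sum_L\int_L\F_h(A^z)\dd z,
\]
where $L$ ranges over the coordinate $n$-planes. This is subadditive, and
$\Nh\lesssim h^{-1}\F$ by~\eqref{F:slice}. We use the deformation theorem in the following
form.

\begin{lemma}\label{lemma:def}
A compactly supported $n$-cycle~$A$ of finite mass can be written as $A=P+\partial H$, where
$P$ is a cycle made of $n$-faces of a cubical grid of size~$h$, both $P$ and~$H$ are
supported within distance $h\sqrt d$ of $\spt A$, and
\[
 \M(P)\lesssim\Nh(A),\qquad\M(H)\lesssim h\,\M(A).
\]
In particular, $\F(A)\lesssim\Nh(A)+h\,\M(A)$.
\end{lemma}

Two $n$-chains of finite mass, supported in~$\overline\Omega$, are \emph{cobordant} if they
differ by the boundary of a finite-mass chain supported in~$\overline\Omega$.

\begin{lemma}\label{lemma:closed}
If a sequence in a cobordism class converges in the flat norm to a chain of finite mass,
then the limit belongs to the same class.
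\end{lemma}

Both lemmas are proved in Appendix~\ref{app:chains}.

\subsection{The topological singular set}

By~\eqref{H2} and \cite[Lemma~6.1]{HardtLin}, there are a compact polyhedral complex
$\X\subseteq\R^m\setminus\NN$ of dimension $m-k$ and a smooth retraction
$\varrho\colon\R^m\setminus\X\to\NN$ with $|\nabla\varrho|\lesssim1/\dist(\cdot,\X)$. As
in~\cite{CO2}, we fix such a pair and a number $0<\delta^*<\dist(\NN,\X)$. We let
$B^*:=B^m(0,\delta^*)$ and
\[
 Y:=L^1(B^*,\F_n(\R^d;\G)),\qquad\|S\|_Y:=\int_{B^*}\F(S_y)\dd y.
\]
A chain is identified with a constant element of~$Y$. For
$u\in C^\infty_{\mathrm c}(\R^d,\R^m)$ and a.e.\ $y\in B^*$, the map $u-y$ is transverse to
the cells of~$\X$, and one sets
\begin{equation}\label{S}
 \bS_y(u):=\sum_X\gamma(X)\,\ch{(u-y)^{-1}(X)}.
\end{equation}
Here $X$ ranges over the $(m-k)$-cells of~$\X$, and $\gamma(X)\in\G$ is the class
of~$\varrho$ on a small sphere linking~$X$. We recall from \cite[Section~3]{CO1} that, for
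a.e.~$y$:
\begin{enumerate}[label=(S$_\arabic*$),ref=S$_\arabic*$]
 \item\label{S:cycle} $\bS_y(u)$ is a cycle. For a smooth homotopy
 $[0,1]\times\R^d\to\R^m$ from $u_0$ to~$u_1$, formula~\eqref{S} defines an $(n+1)$-chain
 whose projection on~$\R^d$ has boundary $\pm(\bS_y(u_1)-\bS_y(u_0))$.
 \item\label{S:degree} If $d=k$ and $B$ is a ball whose boundary avoids $(u-y)^{-1}(\X)$,
 then $\chi(\bS_y(u)\mres B)$ is the homotopy class of $\varrho\circ(u-y)$ on~$\partial B$.
\end{enumerate}
Let $u^z$ denote the restriction of~$u$ to $z+L^\perp$. With the appropriate orientation
of~$L^\perp$, formula~\eqref{S} and Sard's theorem give
\begin{equation}\label{Sslice}
 \bS_y(u)^z=\bS_y(u^z)\qquad\text{for a.e. }(y,z)\in B^*\times L.
\end{equation}

The next proposition extends $\bS$ to Sobolev maps, as in~\cite{CO1,CO2}. It is proved in
Appendix~\ref{app:S}.

\begin{prop}\label{prop:S}
The operator $\bS$ extends continuously to $W^{1,k}_{\mathrm c}(\R^d,\R^m)\to Y$. For
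a.e.~$y$, $\bS_y(u)$ is a compactly supported cycle of finite mass. For all Borel sets~$E$,
\begin{gather}
 \int_{B^*}\|\bS_y(u)\|(E)\dd y\lesssim\int_{E\cap\{u\notin\NN\}}|\nabla u|^k,\label{Smass}\\
 \|\bS(u_1)-\bS(u_0)\|_Y\lesssim\int_{\R^d}\min\{|u_1-u_0|,1\}\,
 \big(|\nabla u_0|+|\nabla u_1|\big)^{k-1}.\label{Sflat}
\end{gather}
If $u_0=u_1$ on an open set~$U$, then $\bS_y(u_1)-\bS_y(u_0)$ has no mass in~$U$, for
a.e.~$y$. If $U=\R^d\setminus\overline\Omega$, this difference is cobordant to zero.
\end{prop}

For $u\in W^{1,k}(\Omega,\R^m)$ we set $\Sbar_y(u):=\bS_y(\tilde u)\mres\overline\Omega$, where
$\tilde u\in W^{1,k}_{\mathrm c}(\R^d,\R^m)$ extends~$u$. This is the operator
of~\cite{CO2}. By Proposition~\ref{prop:S}, for a.e.~$y$ the chain $\Sbar_y(u)$ has no mass
on~$\partial\Omega$ and does not depend on~$\tilde u$. Moreover, there are cobordism
classes~$\CC_y$ such that every $u\in W^{1,k}_v(\Omega,\R^m)$ satisfies
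$\Sbar_y(u)\in\CC_y$ for a.e.~$y$. Almost all the $\CC_y$ coincide; we will recover this fact
in Section~\ref{sect:bvp}. Their common value is denoted $\CC(\Omega,v)$.

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-convergence theorem}

\begin{mainthm}[{\cite[Theorem~C]{CO2}}]\label{th:main}
Assume \eqref{H1}--\eqref{H4}.
\begin{enumerate}[label=(\roman*)]
 \item \emph{Compactness and lower bound.} If $u_\eps\in W^{1,k}_v(\Omega,\R^m)$ and
 $E_\eps(u_\eps)=\mathrm O(|\log\eps|)$, then there are a subsequence and a chain
 $S\in\CC(\Omega,v)$ such that $\Sbar(u_\eps)\to S$ in~$Y$ and
 \[
  \M(S\mres U)\leq\liminf_{\eps\to0}\frac{E_\eps(u_\eps,U\cap\Omega)}{|\log\eps|}
  \qquad\text{for every open set }U\subseteq\R^d.
 \]
 \item \emph{Upper bound.} For every $S\in\CC(\Omega,v)$ there are maps
 $u_\eps\in W^{1,k}_v(\Omega,\R^m)$ such that $\Sbar(u_\eps)\to S$ in~$Y$ and
 \[
  \limsup_{\eps\to0}\frac{E_\eps(u_\eps)}{|\log\eps|}\leq\M(S).
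 \]
\end{enumerate}
\end{mainthm}

\section{Upper bounds}\label{sect:limsup}

We first extend $v$ to an $\NN$-valued map~$w_*$ with a locally polyhedral singular
chain~$S_*$, and reduce to the case $S=S_*+\partial R$ with $R$ polyhedral. We then modify
$w_*$ on a dual skeleton, so that its singular chain becomes~$S$. Finally, we insert the
vortices.

\subsection{Extension of the boundary datum}\label{sect:extension}

Choose $u_*\in W^{1,k}_{\mathrm c}(\R^d,\R^m)$ with trace~$v$ on~$\partial\Omega$ and
locally piecewise affine in~$\Omega$. To obtain it, take any extension of~$v$, split it
in~$\Omega$ by a locally finite partition of unity, and approximate the $i$-th piece within
$2^{-i}$ in~$W^{1,k}$ by a piecewise affine map with slightly larger support.

For small $y\in B^*$, the restriction of $\varrho(\cdot-y)$ to~$\NN$ is a diffeomorphism
of~$\NN$. Composing $\varrho(\cdot-y)$ with the inverse of this diffeomorphism gives a
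retraction $\varrho_y\colon\R^m\setminus(\X+y)\to\NN$. We write $\dist_\infty$ for the
distance in the maximum norm, and define
\[
 \delta:=\dist_\infty(u_*-y,\X),\qquad w_*:=\varrho_y\circ u_*,\qquad
 v_\eps:=\min\{1,\delta/\eps\}\,w_*.
\]
The function $\delta$ is locally piecewise affine in~$\Omega$, and
$|\nabla w_*|\lesssim|\nabla u_*|/\delta$. For small~$\eps$, the map $v_\eps$ is the
composition of~$u_*$ with a Lipschitz map of~$\R^m$ that fixes~$\NN$ pointwise. Hence
$v_\eps\in W^{1,k}_{\mathrm c}(\R^d,\R^m)$, and its trace on~$\partial\Omega$ is~$v$.

\begin{lemma}\label{lemma:ext}
One can choose $y$ so that $E_\eps(v_\eps,\R^d)=\mathrm O(\lambda)$,
\begin{equation}\label{collar}
 \lim_{t\to0}\limsup_{\eps\to0}\Big(\frac{E_\eps(v_\eps,\Gamma_t)}{\lambda}
 +\int_{\Gamma_t\cap\{v_\eps\notin\NN\}}|\nabla v_\eps|^k\Big)=0,
\end{equation}
and the locally polyhedral set $M_*:=\Omega\cap\{\delta=0\}$ has dimension at most~$n$.
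\end{lemma}

\begin{proof}
Let $\nu$ be the measure $(1+|\nabla u_*|^k)\dd x$ on a ball containing
$\overline\Omega\cup\spt u_*$. For a Borel set~$E$, put
\[
 \Theta_E(y):=\limsup_{r\to0}r^{-k}\,\nu(E\cap\{\delta<r\}).
\]
The complex $\X$ lies in finitely many planes $\{q_i=c_i\}$, where the
$q_i\colon\R^m\to\R^k$ are orthogonal projections. If $\nu_i$ is the image of $\nu\mres E$
under $q_i\circ u_*$, then
\[
 \nu(E\cap\{\delta<r\})\leq\sum_i\nu_i\big(B^k(q_i(y)+c_i,\sqrt m\,r)\big).
\]
Differentiating the $\nu_i$ with respect to Lebesgue measure on~$\R^k$, we obtain
$\int_{B^*}\Theta_E\lesssim\nu(E)$. Since $\Theta_{\Gamma_t}$ is monotone in~$t$, almost
every~$y$ satisfies $\Theta_{\R^d}(y)<+\infty$ and $\Theta_{\Gamma_t}(y)\to0$ as $t\to0$.
Fix such a small~$y$.

The energy density of $v_\eps$ is $\lesssim(1+|\nabla u_*|^k)\max\{\delta,\eps\}^{-k}$, and
$v_\eps\in\NN$ where $\delta\geq\eps$. Therefore,
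\begin{gather*}
 E_\eps(v_\eps,E)\lesssim\int_\eps^\infty\frac{\nu(E\cap\{\delta<r\})}{r^{k+1}}\dd r
 \leq(\Theta_E(y)+\mathrm o(1))\,\lambda,\\
 \int_{E\cap\{v_\eps\notin\NN\}}|\nabla v_\eps|^k\lesssim\eps^{-k}\nu(E\cap\{\delta<\eps\})
 \leq\Theta_E(y)+\mathrm o(1).
\end{gather*}
This proves the first two claims. The last one holds because $\delta$ is locally Lipschitz
in~$\Omega$ and $\Omega\cap\{\delta<r\}$ has volume $\mathrm O(r^k)$.
\end{proof}

From now on $\delta$, $w_*$ and $v_\eps$ are fixed, and $y$ is again a variable in~$B^*$.

\subsection{Reduction to polyhedral chains}

Let $\Sigma\subseteq\Omega$ be a relatively closed, locally polyhedral set of dimension at
most~$n$, and let $w\colon\Omega\setminus\Sigma\to\NN$ be locally Lipschitz. We denote by
$\Stop(w)$ the locally finite sum of the oriented $n$-faces of~$\Sigma$, each weighted by
the homotopy class of~$w$ on a small normal sphere around it.

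\begin{lemma}\label{lemma:identify}
Let $u_\eps\in W^{1,k}_v(\Omega,\R^m)$ satisfy $E_\eps(u_\eps)=\mathrm O(\lambda)$ and
$u_\eps=v_\eps$ outside a fixed compact subset of~$\Omega$. Suppose that, on each compact
subset of $\Omega\setminus\Sigma$, $u_\eps=w$ for all small~$\eps$. Then $\Stop(w)$ has
finite mass, it belongs to $\CC(\Omega,v)$, and $\Sbar(u_\eps)\to\Stop(w)$ in~$Y$.
\end{lemma}

This is a quick consequence of compactness, so we prove it at the end of
Section~\ref{sect:liminf}. There is no circularity: the only result of the present section
used there is Lemma~\ref{lemma:ext}. Taking $u_\eps=v_\eps$, we see that
$S_*:=\Stop(w_*)$ belongs to $\CC(\Omega,v)$. By definition, $S_*$ is locally polyhedral
in~$\Omega$ and has no mass on~$\partial\Omega$.

\begin{lemma}\label{lemma:approx}
For every $S\in\CC(\Omega,v)$ there are polyhedral $(n+1)$-chains~$R_j$, compactly
supported in~$\Omega$, such that $S_*+\partial R_j\to S$ and
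$\limsup_j\M(S_*+\partial R_j)\leq\M(S)$.
\end{lemma}

The proof is in Appendix~\ref{app:chains}. By a diagonal argument, Theorem~\ref{th:main}.(ii)
reduces to the following statement. \emph{Let $S=S_*+\partial R$, with $R$ polyhedral and
compactly supported in~$\Omega$, and let $\eta>0$. Then there are
$u_\eps\in W^{1,k}_v(\Omega,\R^m)$ such that}
\begin{equation}\label{goal}
 \Sbar(u_\eps)\to S\ \text{ in }Y,\qquad
 \limsup_{\eps\to0}\lambda^{-1}E_\eps(u_\eps)\leq(1+\eta)\,\M(S)+2\eta.
\end{equation}

\subsection{Retraction onto the dual skeleton}

Fix $R$ and~$\eta$. By~\eqref{collar}, there is a compact set $\Omega_0\subseteq\Omega$,
containing $\spt R$, such that
\begin{equation}\label{outside}
 \limsup_{\eps\to0}\lambda^{-1}E_\eps(v_\eps,\Omega\setminus\Omega_0)\leq\eta.
\end{equation}
Let $D\subseteq\Omega$ be a finite union of closed cubes with $\Omega_0\subseteq\inte D$.
Triangulate $D$ so that $\delta$ is affine on each simplex and $R=\sum_T\sigma_T\ch T$ is a
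combination of $(n+1)$-simplices of the triangulation. Let $M$ be the $n$-skeleton,
$r_M:=\dist(\cdot,M)$ and $\Sigma:=M\cup M_*$. The zero set of~$\delta$ in~$D$ is a
subcomplex of dimension at most~$n$, so it lies in~$M$. Finally, choose an open set~$W$ with
\begin{equation}\label{W}
 \Omega_0\subseteq W\csubset\inte D,\qquad\HH^n(M\cap\partial W)=0.
\end{equation}
In the rest of this section, the constants $C$ may depend on all these choices.

The vertices of the barycentric subdivision are the barycentres~$\hat K$ of the
simplices~$K$. Let $b_K$ be the function on~$D$ that is affine on each simplex of the
subdivision, equals~$1$ at~$\hat K$ and vanishes at the other vertices. Define
\begin{equation}\label{p}
 \beta:=\sum_{\dim K>n}b_K,\qquad p:=\frac1\beta\sum_{\dim K>n}b_K\,\hat K.
\end{equation}
Then $\{\beta=0\}=M$, and $p$ retracts $D\setminus M$ onto the dual $(k-1)$-skeleton
$M^\vee:=\{\beta=1\}$.

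We recall some standard facts on dual cells \cite[\S\S64--65]{Munkres}. The dual
cell~$K^\vee$ of a simplex $K\not\subseteq\partial D$ is the union of the simplices of the
subdivision whose vertices are barycentres of simplices containing~$K$. It is a disk of
dimension $d-\dim K$, centred at~$\hat K$. If $\dim K=n$, then
\begin{equation}\label{duality}
 \partial\ch{K^\vee}=\pm\sum_T[T:K]\,\ch{T^\vee},
\end{equation}
where $T$ ranges over the $(n+1)$-simplices, $[T:K]$ is the coefficient of~$\ch K$ in
$\partial\ch T$, and the sign depends only on the dimensions. Near an $n$-simplex~$K$ we
write $x=x'+x''$, with $x'$ in the plane of~$K$ and $x''\in K^\perp\simeq\R^k$.

\begin{lemma}\label{lemma:p}
The maps $\beta$ and $p$ have the following properties.
\begin{enumerate}[label=(\alph*)]
 \item On $D\setminus M$, we have $r_M\leq C\beta$, $\beta\leq C\delta$ and
 $|\nabla p|\leq C/\beta$.
 \item For $x\in D\setminus M$ and $0\leq s\leq1$, the point $p_s(x):=(1-s)x+sp(x)$ lies
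 in~$D$, and $\beta(p_s(x))\geq\max\{\beta(x),s\}$.
 \item If $T$ is an $(n+1)$-simplex and $b_T(p(x))>0$, then
 $\dist(x,T)\leq|p(x)-\hat T|$.
 \item There is $c>0$ such that the sets
 $\{x'\in K,\ 0<|x''|\leq c\dist(x',\partial K)\}$, where $K\not\subseteq\partial D$ is an
 $n$-simplex, are pairwise disjoint, and on each of them $p$ depends only on $x''/|x''|$.
 (If $n=0$, read $1$ for $\dist(x',\partial K)$.)
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\beta(x)<1$. Grouping the vertices of the simplex of the subdivision that
carries~$x$, we can write $x=(1-\beta(x))\,a+\beta(x)\,p(x)$, where $a\in M$ and $p(x)$ both
lie in that simplex. This gives $r_M\leq C\beta$. It gives (b), because $\beta$ is affine on
the simplex and $\beta(p(x))=1$. It also gives (c), because $a\in T$ if $\hat T$ is one of
the vertices. If $\beta(x)=1$, then $p(x)=x$ and these claims are trivial. The inequality
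$\beta\leq C\delta$ holds at the vertices of the subdivision, hence everywhere. The bound on
$\nabla p$ follows by differentiating~\eqref{p}.

For (d), consider the closed star of~$\hat K$ in the subdivision. It consists of the points
$x=(1-t)a+tb$ with $a\in K$, $b\in\partial K^\vee$ and $0\leq t\leq1$, and $p(x)=b$ if
$t>0$. The star is a neighbourhood of~$\hat K$ and is star-shaped with respect to every
point of~$K$. Hence, for small~$c$, its interior contains the set in~(d). These interiors
are disjoint for different~$K$. For $x$ as above, with $t>0$, and for all small $s>0$,
\[
 \hat K+sx''=(1-st)\,a_s+st\,b,\qquad\text{where }
 a_s:=\frac{\hat K+s(1-t)a-sx'}{1-st}\in K.
\]
Thus $p(x)=p(\hat K+sx'')$ for all small $s>0$, which proves~(d).
\end{proof}

The last computation also shows that $p$ maps a small normal sphere around~$\hat K$
homeomorphically onto $\partial K^\vee$, with inverse given by the direction of~$b''$.

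\begin{prop}\label{prop:w}
There are a Lipschitz map $g\colon M^\vee\to\NN$ and a constant~$C_1$ with the following
property. For every compact neighbourhood $W'\subseteq\inte D$ of~$\overline W$, there is a
locally Lipschitz map $w\colon\Omega\setminus\Sigma\to\NN$ such that $w=g\circ p$ in~$W$,
$w=w_*$ outside~$W'$, $\Stop(w)=S$, and
\begin{equation}\label{gradw}
 |\nabla w|\leq C_1\,r_M^{-1}+C(W')\,r_M^{-1/2}\qquad\text{in }D.
\end{equation}
\end{prop}

It is important that $C_1$ does not depend on~$W'$. The last term in~\eqref{gradw} belongs
to~$L^k(D)$, so it will not contribute to the logarithmic energy.

\begin{proof}
Let $\kappa\colon\R^d\to[0,1]$ be Lipschitz, with $\kappa=1$ on~$W$ and $\kappa=0$
outside~$W'$. Set
\[
 w'(x):=w_*\big(p_{\kappa(x)^2}(x)\big)\quad\text{for }x\in D\setminus M,\qquad
 w':=w_*\quad\text{outside }D.
\]
By Lemma~\ref{lemma:p}.(b), replacing $\kappa^2$ with $s\kappa^2$, $0\leq s\leq1$, gives a
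homotopy from $w_*$ to~$w'$ on $\Omega\setminus\Sigma$. Hence $\Stop(w')=S_*$. Since
$|\nabla w_*|\leq C/\delta\leq C/\beta$ on~$D$, Lemma~\ref{lemma:p}.(a)--(b) gives
\begin{equation}\label{gradw'}
 |\nabla w'|\leq\frac{C}{\max\{\beta,\kappa^2\}}
 \Big(1+\frac{\kappa^2}{\beta}+\kappa|\nabla\kappa|\Big)
 \leq\frac{2C}{\beta}+\frac{C|\nabla\kappa|}{\sqrt\beta},
\end{equation}
with $C$ independent of~$\kappa$.

The restriction of $w_*$ to~$M^\vee$ is Lipschitz. For each $T$ with $\sigma_T\neq0$, we
modify it in a small disk around~$\hat T$ in the $(k-1)$-cell~$T^\vee$. We first deform it
to be constant near~$\hat T$, and then insert there a Lipschitz representative
of~$\pm\sigma_T$, with the sign of~\eqref{duality}. Call the result~$g$. These
simplices~$T$ lie in~$W$. So, if the disks are small enough, Lemma~\ref{lemma:p}.(c) shows
that $g\circ p=w_*\circ p$ outside a compact subset of~$W$. We may therefore set
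$w:=g\circ p$ in~$W$ and $w:=w'$ elsewhere. The bound~\eqref{gradw} follows
from~\eqref{gradw'} and Lemma~\ref{lemma:p}.(a).

Let $K$ be an $n$-simplex. If $K$ is not a face of any of these~$T$, then $w=w'$
near~$\hat K$. Otherwise $K\subseteq W$, and the classes of $w$ and~$w'$ around~$K$ are
those of $g$ and~$w_*$ on $\partial K^\vee$. By~\eqref{duality}, they differ by
$\sum_T[T:K]\,\sigma_T$, which is the multiplicity of $\partial R$ on~$K$. Hence
$\Stop(w)=S_*+\partial R=S$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}.(ii)}

Let $w$ be given by Proposition~\ref{prop:w}. The set $W'$ will be chosen in Step~3.

\step{1}{The profiles}
Let $K$ be an $n$-simplex that meets~$W$, and let $\sigma_K$ be the multiplicity of~$S$
on~$K$. On the set of Lemma~\ref{lemma:p}.(d), we have $g\circ p=\psi_K(x''/|x''|)$ for a
Lipschitz map $\psi_K\colon\Sph^{k-1}\to\NN$ of class~$\sigma_K$. By~\eqref{norm}, there are
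smooth maps $\phi_1,\dots,\phi_q\colon\Sph^{k-1}\to\NN$ whose classes add up to~$\sigma_K$
and such that
\[
 \sum_i\frac1k\int_{\Sph^{k-1}}|\nabla_{\!\top}\phi_i|^k\leq(1+\eta)\,|\sigma_K|_*.
\]
Take disjoint closed balls, with centres $a_1,\dots,a_q$, inside the open unit ball~$B^k$.
On the $i$-th ball put $\Phi_K(\xi):=\phi_i((\xi-a_i)/|\xi-a_i|)$. As the classes add up to
that of~$\psi_K$, we can extend $\Phi_K$ to the rest of~$\overline{B^k}$ as a Lipschitz
$\NN$-valued map with boundary values~$\psi_K$. The maps
$\Phi_{K,\eps}(\xi):=\min\{1,\min_i|\xi-a_i|/\eps\}\,\Phi_K(\xi)$ are Lipschitz and
uniformly bounded, and in polar coordinates we find
\begin{equation}\label{profile}
 E_\eps(\Phi_{K,\eps},B^k)\leq(1+\eta)\,|\sigma_K|_*\,\lambda+\mathrm O(1).
\end{equation}

\step{2}{Definition of $u_\eps$}
For $K$ as above and $x'\in K$, let
\[
 \tau_K(x'):=\dist\big(x',\,\partial K\cup(\R^d\setminus W)\big),\qquad
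 \Delta_K:=\{x'+x''\colon x'\in K,\ |x''|<\tau_K(x')/\lambda\}.
\]
For small~$\eps$, the sets $\Delta_K$ are pairwise disjoint and contained in~$W$, and
$w=\psi_K(x''/|x''|)$ on $\overline{\Delta_K}\setminus K$. Define
\[
 w_\eps(x):=\begin{cases}
  \Phi_{K,\eps}\big(\lambda x''/\tau_K(x')\big)&\text{if }x\in\Delta_K,\\
  w(x)&\text{otherwise,}\end{cases}
 \qquad
 u_\eps:=\zeta_\eps w_\eps,\quad
 \zeta_\eps:=\min\Big\{1,\frac\delta\eps,\frac{r_M}\eps\Big\}.
\]
The maps $u_\eps$ are uniformly bounded, and locally Lipschitz on $\Omega\setminus\Sigma$.
On each compact subset of $\Omega\setminus\Sigma$ they agree with~$w$ for small~$\eps$.

Let $M_\eps:=\{r_M<C\eps\}$, with $C$ large. This set has volume $\mathrm O(\eps^k)$ and lies
in a fixed compact subset of~$\Omega$, so $|\nabla\zeta_\eps|\leq C/\eps$ on it. We have
$u_\eps=v_\eps$ outside $W'\cup M_\eps$. By Lemma~\ref{lemma:p}.(a), $\zeta_\eps=1$ on
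$D\setminus M_\eps$.

\step{3}{The energy}
We consider three regions. On $M_\eps\setminus W'$ we have
$\zeta_\eps|\nabla w_*|\leq C/\eps$. Hence, by~\eqref{outside},
\begin{equation}\label{region1}
 E_\eps(u_\eps,\Omega\setminus W')\leq E_\eps(v_\eps,\Omega\setminus\Omega_0)+\mathrm O(1)
 \leq(\eta+\mathrm o(1))\,\lambda.
\end{equation}

On $\Delta_K$, the differential of $x\mapsto\xi:=\lambda x''/\tau_K(x')$ has operator norm at
most $(\lambda+1)/\tau_K$, while $\mathrm dx''=(\tau_K/\lambda)^k\dd\xi$ and
$\tau_K/\lambda\leq1$. By Fubini's theorem,
\[
 E_\eps(w_\eps,\Delta_K)\leq(1+\lambda^{-1})^k\,\HH^n(K)\,E_\eps(\Phi_{K,\eps},B^k).
\]
Multiplication by $\zeta_\eps$ increases the $L^k(\Delta_K)$-norm of the gradient, and the
potential energy, by at most~$\mathrm O(1)$. With~\eqref{profile}, we obtain
\begin{equation}\label{region2}
 \sum_KE_\eps(u_\eps,\Delta_K)\leq\big((1+\eta)\,\M(S)+\mathrm o(1)\big)\,\lambda.
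\end{equation}

There remains $V_\eps:=W'\setminus\bigcup_K\Delta_K$. By~\eqref{gradw}, the energy density
on this set is at most $C\max\{r_M,\eps\}^{-k}+C(W')\,r_M^{-k/2}$, with $C$ independent
of~$W'$. The second term is integrable. So is $r_M^{-k}$ on the set where the distance
to~$M$ is attained on the $(n-1)$-skeleton, which has codimension $k+1$. Any other point is
of the form $x'+x''$, with $x'$ in the relative interior of an $n$-simplex and $|x''|=r_M$.
Therefore,
\[
 E_\eps(u_\eps,V_\eps)\leq C\int_MI_\eps\dd\HH^n+\mathrm O(1),\qquad
 I_\eps(x'):=\int_{\{x''\colon x'+x''\in V_\eps\}}\frac{\mathrm dx''}{\max\{|x''|,\eps\}^k}.
\]
We always have $I_\eps\leq C\lambda$. If $x'\notin W'$, then $I_\eps(x')=\mathrm O(1)$. If
$x'\in W$, the integral is restricted to $|x''|\geq\tau_K(x')/\lambda$, so
$I_\eps(x')=\mathrm O(\log\lambda)$. By dominated convergence,
\begin{equation}\label{region3}
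 \limsup_{\eps\to0}\lambda^{-1}E_\eps(u_\eps,V_\eps)\leq C\,\HH^n(M\cap W'\setminus W),
\end{equation}
with $C$ independent of~$W'$. By~\eqref{W}, we can choose $W'$ so close to~$\overline W$
that the right-hand side is at most~$\eta$.

\step{4}{Conclusion}
The gradient of $u_\eps$ is in $L^k(\Omega\setminus\Sigma)$, the set $\Sigma$ has
codimension at least two, and $u_\eps=v_\eps$ near~$\partial\Omega$. Hence
$u_\eps\in W^{1,k}_v(\Omega,\R^m)$. The sum of \eqref{region1}, \eqref{region2}
and~\eqref{region3} is the energy bound in~\eqref{goal}. Lemma~\ref{lemma:identify} gives
$\Sbar(u_\eps)\to\Stop(w)=S$. \qed

\section{Compactness and lower bounds}\label{sect:liminf}

In this section we also use the functional
\[
 E^0_\eps(u,U):=\int_U\Big(\frac1k|\nabla u|^k+\frac{c_0}{\eps^k}\dist^2(u,\NN)\Big).
\]
It is at most $E_\eps(u,U)$, by~\eqref{H3}, and its density converges in~$L^1$ when a
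compactly supported $W^{1,k}$-map is approximated by mollification.

\subsection{An estimate in dimension \texorpdfstring{$k$}{k}}

\begin{prop}\label{prop:slice}
Let $u\in C^\infty_{\mathrm c}(\R^k,\R^m)$ be supported in a ball of radius~$r_0$. For
small~$\eps$, there is a polyhedral $0$-chain~$Q$ such that
\begin{gather}
 \int_{B^*}\F(\bS_y(u)-Q)\dd y\leq C(r_0)\,\lambda^{-4}E^0_\eps(u,\R^k),\label{Qflat}\\
 \|Q\|(U)\leq(1+\mathrm o(1))\,\lambda^{-1}E^0_\eps\big(u,\{\dist(\cdot,U)<\lambda^{-1}\}\big)
 \quad\text{for all open }U\subseteq\R^k.\label{Qmass}
\end{gather}
Neither the threshold for~$\eps$ nor the term $\mathrm o(1)$ depends on $u$ or~$U$.
\end{prop}

\begin{proof}
Let $e:=E^0_\eps(u,\R^k)$. By~\eqref{Sflat} with $u_0=0$ and H\"older's inequality,
$\|\bS(u)\|_Y\leq C(r_0)\,e^{1-1/k}$. If $e\geq\lambda^{4k}$, we can therefore take $Q=0$.
From now on we assume $e<\lambda^{4k}$.

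\step{1}{Covering the bad set}
Suppose that a point~$x$ satisfies
\begin{equation}\label{good}
 E^0_\eps(u,B(x,r))\leq\frac{r}{\lambda\eps}\qquad\text{for all }0<r\leq\eps.
\end{equation}
Let $\alpha_i$ be the average of $\dist(u,\NN)$ on $B(x,2^{-i}\eps)$. The potential term
gives $\alpha_0\lesssim\lambda^{-1/2}$. Poincar\'e's inequality, which is scale invariant in
dimension~$k$, gives $|\alpha_{i+1}-\alpha_i|\lesssim(2^{-i}/\lambda)^{1/k}$. Summing
over~$i$, we find $\dist(u(x),\NN)<\theta:=C\lambda^{-1/k}$.

Thus \eqref{good} fails at every point of the compact set $Z:=\{\dist(u,\NN)\geq\theta\}$.
That is, each point of~$Z$ is the centre of an open ball~$B$ of radius less than
$\lambda\eps\,E^0_\eps(u,B)$. We take a finite subcover and apply Vitali's lemma. It follows
that $Z$ is covered by the interiors of finitely many closed balls whose radii add up to at
most $3\lambda\eps e\leq3\eps\lambda^{4k+1}$.

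For small~$\eps$, the nearest-point projection~$\pi$ onto~$\NN$ is smooth on the
$\theta$-neighbourhood of~$\NN$, and
\begin{equation}\label{pi}
 |\nabla(\pi\circ u)|\leq(1+C\theta)\,|\nabla u|\qquad\text{outside }Z.
\end{equation}
Moreover $\theta+\delta^*<\dist(\NN,\X)$, so outside~$Z$ the segment from $u-y$ to
$\pi\circ u$ avoids~$\X$. Hence $\spt\bS_y(u)\subseteq Z$. By~\eqref{S:degree}, if $B$ is a
ball with $\partial B\cap Z=\emptyset$, then the class $\sigma(B)$ of $\pi\circ u$
on~$\partial B$ satisfies
\begin{equation}\label{charge}
 \sigma(B)=\chi(\bS_y(u)\mres B)\qquad\text{for a.e. }y\in B^*.
\end{equation}

\step{2}{Growing the balls}
Two closed balls that meet are contained in a ball whose radius is the sum of their radii.
By repeating this merging operation, we make the balls of Step~1 disjoint. This is the
family at time $t=1$. We let the radii grow proportionally to~$t$, with fixed centres, until
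two balls touch. Then we merge until the balls are disjoint again, and continue. There are
finitely many mergers, and at time~$t$ the sum of the radii has been multiplied by~$t$. We
claim that each ball~$B$ at time~$t$ satisfies
\begin{equation}\label{growth}
 \frac1k\int_{B\setminus Z}|\nabla(\pi\circ u)|^k\geq|\sigma(B)|_*\log t.
\end{equation}
This is trivial for $t=1$. It persists during growth: the spheres swept out avoid~$Z$ and,
by~\eqref{norm} and scaling, the one of radius~$r$ contributes at least $|\sigma(B)|_*/r$.
It persists at a merging time: by~\eqref{charge}, the class of a new ball is the sum of the
classes of the old balls it contains, and $|\cdot|_*$ is subadditive.

\step{3}{Conclusion}
We stop at $t=\eps^{-1}\lambda^{-4k-5}$. Then $\log t=(1-\mathrm o(1))\lambda$, and all
radii are at most~$3\lambda^{-4}$. Let $Q:=\sum_B\sigma(B)\ch{x_B}$, where $x_B$ is the
centre of~$B$. Inequality~\eqref{Qmass} follows from \eqref{pi} and~\eqref{growth}. Joining
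each point of $\bS_y(u)$ to the centre of its ball and using~\eqref{charge}, we get
$\F(\bS_y(u)-Q)\leq3\lambda^{-4}\,\M(\bS_y(u))$. Now \eqref{Qflat} follows
from~\eqref{Smass}.
\end{proof}

\subsection{Compactness in the whole space}

The \emph{energy measure} of a map is the integrand of~\eqref{energy}, divided
by~$\lambda$, times Lebesgue measure on the domain of the map.

\begin{prop}\label{prop:whole}
Along a sequence $\eps\to0$, let $u_\eps\in W^{1,k}_{\mathrm c}(\R^d,\R^m)$ be supported in
a fixed ball, and suppose that their energy measures converge weakly$^*$ to a finite
measure~$\mu$. Then a subsequence of $\bS(u_\eps)$ converges in~$Y$ to a cycle~$S$,
independent of~$y$, with $\|S\|\leq\mu$.
\end{prop}

\begin{proof}
We replace $u_\eps$ by a mollification, so fine that $\bS(u_\eps)$ changes by
$\mathrm o(1)$ in~$Y$ and the density of $E^0_\eps$ changes by $\mathrm o(1)$ in~$L^1$. Then
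$E^0_\eps(u_\eps,\R^d)=\mathrm O(\lambda)$, and
$\limsup\lambda^{-1}E^0_\eps(u_\eps,U)\leq\mu(\overline U)$ for all open sets~$U$. Given an
$n$-plane~$L$ and $z\in L$, let $Q^z_\eps$ be the chain that Proposition~\ref{prop:slice}
associates with~$u^z_\eps$. We use it only for fixed~$z$, so we do not need it to depend
measurably on~$z$.

\step{1}{Compactness}
Let $h:=\lambda^{-2}$ and $A_y:=\bS_y(u_\eps)$. We have
\begin{gather*}
 \F_h(A^z_y)\leq\M(Q^z_\eps)+\lambda^2\,\F(A^z_y-Q^z_\eps),\\
 \F_h(A^z_y-A^z_{y'})\leq\lambda^2\,\F(A^z_y-Q^z_\eps)+\lambda^2\,\F(A^z_{y'}-Q^z_\eps).
\end{gather*}
We integrate in $y$ and~$y'$, apply \eqref{Sslice}, \eqref{Qflat} and~\eqref{Qmass}, and
then integrate in~$z$. Together with~\eqref{Smass}, this gives
\[
 \int_{B^*}\Nh(A_y)\dd y=\mathrm O(1),\qquad
 \int_{B^*}\!\int_{B^*}\Nh(A_y-A_{y'})\dd y\dd y'+h\int_{B^*}\M(A_y)\dd y
 =\mathrm O(\lambda^{-1}).
\]
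By Lemma~\ref{lemma:def}, $\iint\F(A_y-A_{y'})\dd y\dd y'=\mathrm O(\lambda^{-1})$. By
Chebyshev's inequality, there is $y_\eps\in B^*$ with
\[
 \Nh(A_{y_\eps})=\mathrm O(1),\qquad h\,\M(A_{y_\eps})\to0,\qquad
 \|\bS(u_\eps)-A_{y_\eps}\|_Y\to0.
\]
Lemma~\ref{lemma:def}, applied to $A_{y_\eps}$, yields cycles~$P_\eps$ of bounded mass,
supported in a fixed ball, with $\F(A_{y_\eps}-P_\eps)\to0$. By~\eqref{F:comp}, a
subsequence of $P_\eps$ converges to a cycle~$S$ of finite mass. Then $\bS(u_\eps)\to S$
in~$Y$.

\step{2}{Lower bound}
Fix any $n$-plane~$L$. By \eqref{F:slice} and~\eqref{Sslice}, the function
\[
 z\mapsto\int_{B^*}\F(\bS_y(u^z_\eps)-S^z)\dd y+\lambda^{-4}E^0_\eps(u^z_\eps,z+L^\perp)
\]
tends to zero in $L^1(L)$, hence almost everywhere along a further subsequence.
By~\eqref{Qflat}, $Q^z_\eps\to S^z$ for a.e.~$z$. Let $U\csubset U'$ be open sets. Lower
semicontinuity and~\eqref{Qmass} give
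\[
 \|S^z\|(U)\leq\liminf_{\eps\to0}\lambda^{-1}E^0_\eps\big(u^z_\eps,U'\cap(z+L^\perp)\big)
 \qquad\text{for a.e. }z.
\]
Let $J_L(x)$ be the Jacobian of the orthogonal projection onto~$L$, restricted to the
approximate tangent plane of~$S$ at~$x$. By \eqref{F:rect}, the area formula and Fatou's
lemma,
\[
 \int_UJ_L\dd\|S\|=\int_L\|S^z\|(U)\dd z\leq\mu(\overline{U'}).
\]
As $U\csubset U'$ are arbitrary, $J_L\|S\|\leq\mu$ as measures. So the density of~$\mu$
with respect to~$\|S\|$ is at least $J_L$, $\|S\|$-almost everywhere. The supremum of $J_L$
over a countable dense set of planes is~$1$. Hence $\|S\|\leq\mu$.
\end{proof}

\subsection{The boundary value problem}\label{sect:bvp}

\begin{proof}[Proof of Theorem~\ref{th:main}.(i)]
Let $\Omega^{\mathrm e}:=\R^d\setminus\overline\Omega$, and let $\tilde u_\eps$ be equal to
$u_\eps$ in~$\Omega$ and to $v_\eps$ in~$\Omega^{\mathrm e}$. Along a subsequence, the energy
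measures of $u_\eps$ and of~$v_\eps$ converge to $\mu$ and~$\mu_*$ respectively.
By~\eqref{collar}, $\mu_*(\partial\Omega)=0$. So the energy measures of $\tilde u_\eps$
converge to $\mu+\mu_*\mres\Omega^{\mathrm e}$. By Proposition~\ref{prop:whole}, we may
assume that
\[
 \bS(\tilde u_\eps)\to\tilde S,\quad\|\tilde S\|\leq\mu+\mu_*\mres\Omega^{\mathrm e},
 \qquad\bS(v_\eps)\to A_*,\quad\|A_*\|\leq\mu_*.
\]
For every chain~$A$ of finite mass, \eqref{F:restr} with $\varphi=\dist(\cdot,\Omega)$ gives
\[
 \F(A\mres\Omega^{\mathrm e})\leq(2+t^{-1})\,\F(A)+\|A\|(\Gamma_t).
\]
We apply this to $A=\bS_y(v_\eps)-A_*$, integrate in~$y$, and let first $\eps\to0$, then
$t\to0$. By \eqref{Smass}, \eqref{collar} and $\|A_*\|(\partial\Omega)=0$, we obtain
$\bS(v_\eps)\mres\Omega^{\mathrm e}\to A_*\mres\Omega^{\mathrm e}$ in~$Y$. Consequently,
\[
 \Sbar(u_\eps)=\bS(\tilde u_\eps)-\bS(v_\eps)\mres\Omega^{\mathrm e}\ \to\
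 S:=\tilde S-A_*\mres\Omega^{\mathrm e}\qquad\text{in }Y.
\]
The limit is supported in~$\overline\Omega$, so $S=\tilde S\mres\overline\Omega$ and
\begin{equation}\label{lower}
 \|S\|\leq\mu.
\end{equation}
This implies the lower bound, because
$\mu(U)\leq\liminf\lambda^{-1}E_\eps(u_\eps,U\cap\Omega)$ for every open set~$U$.

Along a further subsequence, $\Sbar_y(u_\eps)\to S$ for a.e.~$y$. By
Lemma~\ref{lemma:closed}, $S\in\CC_y$ for a.e.~$y$. The argument applies in particular to
$u_\eps=v_\eps$, so almost all the classes~$\CC_y$ coincide, as claimed in
Section~\ref{sect:setting}. Thus $S\in\CC(\Omega,v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:identify}]
Every sequence $\eps\to0$ has a subsequence as in the previous proof, whose notation we
keep. It suffices to show that $S=\Stop(w)$. The measure~$\mu$ vanishes on
$\Omega\setminus\Sigma$, because $w$ is locally Lipschitz and $\NN$-valued there. It
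vanishes on $\partial\Omega$ by~\eqref{collar}. By \eqref{lower} and~\eqref{F:rect}, $S$ is
carried by~$\Sigma$, with some multiplicity~$\vartheta$.

Around $\HH^n$-almost every point of~$\Sigma$ there is, in suitable coordinates, a closed
cylinder $\overline{B^n_r}\times\overline{B^k_{2r}}\subseteq\Omega$ that meets $\Sigma$
exactly in $\overline{B^n_r}\times\{0\}$. Let $\sigma$ be the class of~$w$ around this disk.
Choose mollifications $\hat u_\eps$ of~$\tilde u_\eps$ such that
$\bS(\hat u_\eps)\to\tilde S$ in~$Y$ and $\hat u_\eps\to w$ uniformly on
$B^n_r\times(B^k_{2r}\setminus B^k_r)$. For small~$\eps$, a.e.\ $(y,z)\in B^*\times B^n_r$
and all $r<s<2r$, properties \eqref{S:degree}, \eqref{Sslice} and~\eqref{F:rect} give
\[
 \chi\big((\bS_y(\hat u_\eps)-\tilde S)^z\mres B^k_s\big)=\sigma-\vartheta(z).
\]
By~\eqref{F:restr},
$|\sigma-\vartheta(z)|_*\leq(1+r^{-1})\,\F((\bS_y(\hat u_\eps)-\tilde S)^z)$. By
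\eqref{F:slice}, the integral of the right-hand side in $(y,z)$ tends to zero. Hence
$\vartheta=\sigma$ almost everywhere on the disk.
\end{proof}

\section{Proof of Theorem~\ref{th:min}}\label{sect:min}

Comparison with $v_\eps$ shows that the measures $\mu_{\eps,\min}$ are bounded. Suppose that
they converge to $\mu_{\min}$ along a sequence. By~\eqref{lower}, there is
$S_{\min}\in\CC(\Omega,v)$ with $\|S_{\min}\|\leq\mu_{\min}$. Minimality and
Theorem~\ref{th:main}.(ii) give
\[
 \M(S_{\min})\leq\mu_{\min}(\R^d)\leq\M(S)\qquad\text{for all }S\in\CC(\Omega,v).
\]
The choice $S=S_{\min}$ shows that $\|S_{\min}\|=\mu_{\min}$. Finally, let $R$ be an
$(n+1)$-chain supported in~$\overline\Omega$. If $\M(S_{\min}+\partial R)<+\infty$, then
$S_{\min}+\partial R\in\CC(\Omega,v)$, by definition if $R$ has finite mass and by
Remark~\ref{rk:infinite} otherwise. So the inequality above applies. \qed

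\appendix

\section{The singular set of a Sobolev map: Proof of Proposition~\ref{prop:S}}\label{app:S}

The compact set $\X^*:=\X+\overline{B^*}$ is disjoint from~$\NN$. Let
$\omega\colon\R^m\to[0,1]$ be continuous, with $\omega=1$ on~$\X^*$ and $\omega=0$ on~$\NN$.
For an $(m-k)$-cell~$X$ of~$\X$, let $q\colon\R^m\to\R^k$ be an orthogonal projection that is
constant on~$X$. If $u$ is smooth, then $(u-y)^{-1}(X)$ lies in $u^{-1}(\X^*)$ and in the
fibre of $q\circ u$ over $q(X)+q(y)$. By~\eqref{S} and the coarea formula,
\begin{equation}\label{Smass'}
 \int_{B^*}\|\bS_y(u)\|(E)\dd y\lesssim\int_E\omega(u)\,|\nabla u|^k.
\end{equation}

Next, let $u_0$, $u_1$ be smooth and $u(t,x):=(1-t)u_0(x)+tu_1(x)$. Let $R_y$ be the
projection on~$\R^d$ of the chain $\bS_y(u)$. By~\eqref{S:cycle},
$\partial R_y=\pm(\bS_y(u_1)-\bS_y(u_0))$. Let $\alpha$ be the pull-back by $q\circ u$ of the
volume form of~$\R^k$. On a regular fibre of $q\circ u$, the projection $(t,x)\mapsto x$ has
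Jacobian $|\iota_{\partial_t}\alpha|/|\alpha|$, and
$|\iota_{\partial_t}\alpha|\lesssim|\partial_tu|\,|\nabla_xu|^{k-1}$. By the coarea formula
again,
\[
 \int_{B^*}\|R_y\|(E)\dd y\lesssim\int_E\Big(\int_{\{t\colon u(t,x)\in\X^*\}}|u_1-u_0|\dd t\Big)
 \big(|\nabla u_0|+|\nabla u_1|\big)^{k-1}\dd x.
\]
The inner integral is at most $\min\{|u_1-u_0|,\operatorname{diam}\X^*\}$. This
proves~\eqref{Sflat} for smooth maps, and shows that $\spt R_y\subseteq\spt(u_1-u_0)$ for
a.e.~$y$.

By~\eqref{Sflat} and H\"older's inequality, $\bS$ is Lipschitz on bounded subsets
of~$W^{1,k}$. It therefore extends continuously, its values are still cycles, and
\eqref{Sflat} persists. Inequality~\eqref{Smass'} passes to the limit for open sets, by lower
semicontinuity and Fatou's lemma, and then holds for Borel sets by outer regularity. It
implies~\eqref{Smass}.

If $u_0=u_1$ on~$U$, then their mollifications eventually agree on each open set
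$U'\csubset U$. By lower semicontinuity, $\bS_y(u_1)-\bS_y(u_0)$ has no mass in~$U$. If
$U=\R^d\setminus\overline\Omega$, then $u_1-u_0\in W^{1,k}_0(\Omega,\R^m)$. We can then choose
smooth approximations of $u_0$ and~$u_1$ whose difference is supported in~$\Omega$. The
corresponding chains~$R_y$ are supported in~$\Omega$, and Lemma~\ref{lemma:closed}
concludes the proof. \qed

\section{Auxiliary results on flat chains}\label{app:chains}

\begin{proof}[Proof of Lemma~\ref{lemma:def}]
We recall the deformation theorem of White \cite[Theorem~1.1]{WhiteDef}; see
\cite[Section~B.1]{GM} for this formulation. To an $n$-chain~$A$ and a.e.\ $a\in[0,h]^d$, it
assigns an $n$-chain $P_a(A)$ and an $(n+1)$-chain $H_a(A)$, supported within distance
$h\sqrt d$ of $\spt A$, such that:
\begin{itemize}
 \item $P_a(A)$ is a combination of $n$-faces of the grid with vertices $a+h\Z^d$, and the
 map $A\mapsto(P_a(A))_a$ is continuous from $\F_n$ to $L^1([0,h]^d,\F_n)$;
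 \item if $A$ is polyhedral, the coefficient of the face parallel to~$L$ with centre $z+b$,
 where $z\in L$ and $b\in L^\perp$, is $\chi(A^z\mres I_b)$; here $I_b$ is the $k$-cube of
 side~$h$ in $z+L^\perp$ with the same centre;
 \item if $\partial A=0$, then $A=P_a(A)+\partial H_a(A)$, and the average of $\M(H_a(A))$
 over~$a$ is $\lesssim h\,\M(A)$.
\end{itemize}
For polyhedral~$A$, it follows that
\[
 h^{-d}\int_{[0,h]^d}\M(P_a(A))\dd a
 =\sum_L\int_L\Big(h^{-k}\int_{L^\perp}|\chi(A^z\mres I_b)|_*\dd b\Big)\dd z.
\]
The expression in parentheses is a subadditive function of the $0$-chain~$A^z$. It equals
$|\sigma|_*$ on the chain $\sigma\ch x$, and it is $\lesssim h^{-1}|\sigma|_*|x_1-x_0|$ on
$\sigma\ch{x_1}-\sigma\ch{x_0}$. Hence it is $\lesssim\F_h(A^z)$, and the average of
$\M(P_a(A))$ is $\lesssim\Nh(A)$. This bound extends to all flat chains, because $\Nh$ is
$\F$-continuous and the average is lower semicontinuous by Fatou's lemma. Chebyshev's
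inequality provides a value of~$a$ for which both estimates of the lemma hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:closed}]
Let $\Pi\colon\R^d\to\R^d$ be a Lipschitz map that is the identity on~$\overline\Omega$ and
sends a neighbourhood of~$\overline\Omega$ into~$\overline\Omega$. Fix $h$ so small that this
neighbourhood contains all points within distance $h\sqrt d$ of~$\overline\Omega$. Let
$S_j\to S$ be as in the statement. Then $S-S_j$ is a cycle of finite mass, supported
in~$\overline\Omega$, and $\Nh(S-S_j)\to0$. Write $S-S_j=P_j+\partial H_j$ as in
Lemma~\ref{lemma:def}. By~\eqref{discrete}, a non-zero chain of the grid has mass
$\gtrsim h^n$. So $P_j=0$ for large~$j$, and
$S-S_j=\Pi_*(S-S_j)=\partial(\Pi_*H_j)$.
\end{proof}

\begin{remark}\label{rk:infinite}
Let $R$ be any $(n+1)$-chain supported in~$\overline\Omega$, with $\M(\partial R)<+\infty$.
Then $\partial R$ is cobordant to zero. Indeed, $R$ is a limit of polyhedral chains~$R_j$
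supported in the neighbourhood above, and $\partial(\Pi_*R_j)\to\Pi_*\partial R=\partial R$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lemma:approx}]
Write $S=S_*+\partial R$, where $R$ has finite mass and is supported in~$\overline\Omega$.

\step{1}{Moving $R$ off the boundary}
Let $\Psi_s$ be the flow of a smooth vector field that is compactly supported in~$\Gamma_t$
and points strictly inwards on~$\partial\Omega$. For $s>0$, the chain $\Psi_{s*}R$ is
compactly supported in~$\Omega$. It tends to~$R$ as $s\to0$, by the homotopy formula. Since
$S_*+\partial\Psi_{s*}R=\Psi_{s*}S+(S_*-\Psi_{s*}S_*)$, we have
\[
 \limsup_{s\to0}\M(S_*+\partial\Psi_{s*}R)\leq\M(S)+2\,\|S_*\|(\Gamma_t).
\]
The last term tends to zero with~$t$. By a diagonal argument, we may assume that $R$ is
supported in a compact polyhedron $D_0\subseteq\Omega$.

\step{2}{Making $R$ polyhedral}
The chain $A_0:=S_*\mres D_0$ is polyhedral, and $S\mres D_0=A_0+\partial R$. By the
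definition of mass, there are polyhedral chains $A_j\to S\mres D_0$ and $\tilde R_j\to R$,
$j\geq1$, whose masses converge to those of the limits. The polyhedral chains
$A_0+\partial\tilde R_j-A_j$ tend to zero. By the definition of~$\F$, they can be written as
$Q_j+\partial H_j$, with $Q_j$, $H_j$ polyhedral and $\M(Q_j)+\M(H_j)\to0$. Replacing $A_j$
by $A_j+Q_j$ and $\tilde R_j$ by $\tilde R_j-H_j$, we may assume that
$A_j=A_0+\partial\tilde R_j$.

It remains to cut off~$\tilde R_j$. Let $\varphi:=\dist_\infty(\cdot,D_0)$, and fix $s>0$
with $\{\varphi\leq2s\}\subseteq\Omega$. Lower semicontinuity on $\{\varphi<s\}$ and the
convergence of the masses give $\|\tilde R_j\|(\{\varphi\geq s\})\to0$. By the coarea
formula, there are $s_j\in(s,2s)$ such that the polyhedral chains
$R_j:=\tilde R_j\mres\{\varphi\leq s_j\}$ satisfy
\[
 \M\big(\partial R_j-(\partial\tilde R_j)\mres\{\varphi\leq s_j\}\big)\to0.
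\]
Then $R_j\to R$. Up to a chain whose mass tends to zero, $S_*+\partial R_j$ is equal to
$S\mres(\R^d\setminus D_0)+A_j\mres\{\varphi\leq s_j\}$, and the mass of the latter is at
most $\M(S)+\mathrm o(1)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABO} G.~Alberti, S.~Baldo and G.~Orlandi. Variational convergence for functionals
of Ginzburg-Landau type. \emph{Indiana Univ. Math. J.} 54 (2005), 1411--1472.

\bibitem{Bethuel} F.~Bethuel. The approximation problem for Sobolev maps between two
manifolds. \emph{Acta Math.} 167 (1991), 153--206.

\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein. \emph{Ginzburg-Landau Vortices}.
Birkh\"auser, Boston, 1994.

\bibitem{BCL} H.~Brezis, J.-M.~Coron and E.~H.~Lieb. Harmonic maps with defects.
\emph{Comm. Math. Phys.} 107 (1986), 649--705.

\bibitem{CFW1} G.~Canevari, H.~Fu and W.~Wang. Asymptotics of minimizers for
Ginzburg-Landau-type functionals in high dimensions. arXiv:2605.04442.

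\bibitem{CFW2} G.~Canevari, H.~Fu and W.~Wang. Singular limits for three-dimensional global
minimizers of Ginzburg-Landau-type functionals: uniform estimates and singular sets.
arXiv:2606.27691.

\bibitem{CLOO} G.~Canevari, V.~P.~C.~Le, R.~Oliver-Bonafoux and G.~Orlandi.
$\Gamma$-convergence of the $p$-Dirichlet energy for manifold-valued maps. arXiv:2505.21257.

\bibitem{CO1} G.~Canevari and G.~Orlandi. Topological singular set of vector-valued maps,
I: Applications to manifold-constrained Sobolev and BV spaces. \emph{Calc. Var. Partial
Differential Equations} 58 (2019), article~72. arXiv:1712.10203.

\bibitem{CO2} G.~Canevari and G.~Orlandi. Topological singular set of vector-valued maps,
II: $\Gamma$-convergence for Ginzburg-Landau type functionals. \emph{Arch. Ration. Mech.
Anal.} 241 (2021), 1065--1135. arXiv:2003.01354.

\bibitem{CFP} M.~Caselli, M.~Freguglia and N.~Picenni. Coercivity and Gamma-convergence of
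the $p$-energy of sphere-valued Sobolev maps. arXiv:2503.14142.

\bibitem{Fleming} W.~H.~Fleming. Flat chains over a finite coefficient group.
\emph{Trans. Amer. Math. Soc.} 121 (1966), 160--186.

\bibitem{GM} M.~Goldman and B.~Merlet. A deformation theorem for tensor flat chains and
applications. arXiv:2212.06668.

\bibitem{HangLin} F.~Hang and F.-H.~Lin. Topology of Sobolev mappings, II.
\emph{Acta Math.} 191 (2003), 55--107.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H.~Lin. Existence and partial regularity of
static liquid crystal configurations. \emph{Comm. Math. Phys.} 105 (1986), 547--570.

\bibitem{HardtLin} R.~Hardt and F.-H.~Lin. Mappings minimizing the $L^p$ norm of the
gradient. \emph{Comm. Pure Appl. Math.} 40 (1987), 555--588.

\bibitem{Jerrard} R.~L.~Jerrard. Lower bounds for generalized Ginzburg-Landau functionals.
\emph{SIAM J. Math. Anal.} 30 (1999), 721--746.

\bibitem{JS} R.~L.~Jerrard and H.~M.~Soner. The Jacobian and the Ginzburg-Landau energy.
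\emph{Calc. Var. Partial Differential Equations} 14 (2002), 151--191.

\bibitem{Munkres} J.~R.~Munkres. \emph{Elements of Algebraic Topology}. Addison-Wesley, 1984.

\bibitem{PR} M.~R.~Pakzad and T.~Rivi\`ere. Weak density of smooth maps for the Dirichlet
energy between manifolds. \emph{Geom. Funct. Anal.} 13 (2003), 223--257.

\bibitem{Riviere} T.~Rivi\`ere. Dense subsets of $H^{1/2}(S^2,S^1)$. \emph{Ann. Global
Anal. Geom.} 18 (2000), 517--528.

\bibitem{Sandier} E.~Sandier. Lower bounds for the energy of unit vector fields and
applications. \emph{J. Funct. Anal.} 152 (1998), 379--403.

\bibitem{Steenrod} N.~Steenrod. \emph{The Topology of Fibre Bundles}. Princeton University
Press, 1951.

\bibitem{WhiteDef} B.~White. The deformation theorem for flat chains. \emph{Acta Math.}
183 (1999), 255--271.

\bibitem{WhiteRect} B.~White. Rectifiability of flat chains. \emph{Ann. of Math.} 150
(1999), 165--184.

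\end{thebibliography}

\end{document}
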